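\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Sharp stabilization threshold of a Bose-Einstein condensate with mixed nonlinear and linear lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An out-of-phase linear lattice of depth $V$ can stabilize a Bose-Einstein condensate of mean density $n$ in a nonlinear lattice of amplitude $g_2$. The effect was found numerically for weak lattices and attributed to the averaged interaction, which turns repulsive at $V=ng_2$. We prove that $V\ge 2ng_2$ makes the zone-center Bloch state dynamically and Landau stable in sinusoidal lattices of any amplitude, with any nonnegative constant interaction. The factor $2$ cannot be lowered. We also find both limits of the exact threshold for general lattice shapes in up to three dimensions. For weak lattices without a constant interaction it is $V=\frac32 ng_2$. For strong lattices it is $V=ng_2/\theta$, where $\theta$ is the repulsive fraction of the unit cell.
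\end{abstract}

\maketitle

\section{Introduction}

The superfluidity of a Bose-Einstein condensate (BEC) is decided by its small excitations. They obey the Bogoliubov-de Gennes (BdG) equation, which is the linearization of the Gross-Pitaevskii (GP) equation. A complex frequency signals dynamical instability, and a perturbation that lowers the energy signals Landau instability. Both occur for moving Bloch states in optical lattices~\cite{Wu2001,Machholm2003,Fallani2004}, whereas a repulsive BEC at rest is always stable.

Nonlinear lattices, in which the interaction is modulated in space~\cite{Kartashov2011,Yamazaki2010}, behave differently. Atoms gather where the interaction is attractive, and even the state at the Brillouin zone center can be unstable~\cite{Zhang2013,Dasgupta2016}. Hong, Wang, and Zhang~\cite{Hong2023} showed numerically that an out-of-phase linear lattice removes this instability. They explained the effect by the sign of the averaged interaction introduced in Ref.~\cite{Zhang2013}. Without a constant interaction, this sign changes at $V=ng_2$. Here $V$ and $g_2$ are the amplitudes of the linear and nonlinear lattices, and $n$ is the mean density. Both works noticed that the true stability boundary departs from the zero of the averaged interaction, and neither located it analytically.

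Several related analytical results are available. At low density, modulational stability is governed by the interaction averaged over the linear Bloch function~\cite{Bludov2006}. Averaged envelope equations describe broad solitons in nonlinear and mixed lattices~\cite{Sakaguchi2005,Sakaguchi2010}. The stability of a given real state can be tested with scalar Schr\"odinger operators~\cite{Bronski2001,Bronski2005,Porter2007}. In the theory of elliptic equations with sign-changing nonlinearity, the stable positive solutions are known to form one branch with a turning point~\cite{Ouyang1991,Alama1993,Berestycki1995,Gomez2001}. These results do not say how many atoms the branch holds, so they do not give the lattice depth needed for a prescribed condensate.

Here we answer that question. Our main result is that, for sinusoidal lattices with a nonnegative constant interaction,
\begin{equation}
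V\ge 2ng_2 \label{main}
\end{equation}
guarantees stability at every amplitude, and no smaller factor does. The proof reflects the condensate about the point where the interaction changes sign. We also obtain the exact threshold for weak and strong lattices of general shape. The averaged interaction underestimates the required depth even for arbitrarily weak lattices, where the true value is $3/2$ times larger. All results are analytical.

Section~\ref{Model} introduces the model and the stability test. Section~\ref{States} describes the stable states and defines their critical density. These two sections adapt known methods. The new estimates are stated and proved in Sec.~\ref{Instability}, and Sec.~\ref{Conclusion} summarizes them.

\section{Model}
\label{Model}

We use the dimensionless GP equation
\begin{equation}
i\frac{\partial\psi}{\partial t}=-\frac12\nabla^2\psi-Vh(x)\psi+\G(x)|\psi|^2\psi,
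\qquad \G=g_1+g_2h,\qquad g_2>0, \label{gp}
\end{equation}
in $d\le3$ dimensions. The shape $h$ is a nonzero real periodic trigonometric polynomial with $\av{h}=0$, where $\av{\cdot}$ is the average over a unit cell. The lattices are out of phase for $V>0$. The \emph{sinusoidal lattice}, $d=1$ and $h=\cos x$, is the model of Ref.~\cite{Hong2023}.

By a \emph{state} we mean a nodeless zone-center Bloch state $\psi=e^{-i\mu t}\phi$, that is, a positive periodic solution of
\begin{equation}
-\tfrac12\nabla^2\phi-Vh\phi+\G\phi^3=\mu\phi,\qquad \av{\phi^2}=n. \label{stat}
\end{equation}
Its averaged interaction is $G=\av{\G\phi^4}$. We keep $n$ explicit. The two lattices cancel at $V=ng_2$. Reference~\cite{Hong2023} reports this cancellation at $V=g_2$, so we set $n=1$ when comparing with its data.

Let $a_\pm$ be the sum and difference of the two Bogoliubov amplitudes at quasimomentum $q$. The BdG equation is
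\begin{equation}
\omega a_-=L_+(q)a_+,\qquad \omega a_+=L_-(q)a_-, \label{bdg}
\end{equation}
where $L_\pm(q)=e^{-iq\cdot x}L_\pm e^{iq\cdot x}$ act on periodic functions, and
\begin{equation}
L_-=-\tfrac12\nabla^2-Vh+\G\phi^2-\mu,\qquad L_+=L_-+2\G\phi^2 .
\end{equation}
Dynamical stability means that all $\omega$ are real for all $q$. Landau stability means that the perturbation energy $\av{a_+^*L_+(q)a_+}+\av{a_-^*L_-(q)a_-}$ is nonnegative for all $q$.

Landau stability implies dynamical stability. Indeed, the energy of a mode is real and equals $2\omega\,\mathrm{Re}\av{a_+^*a_-}$, so it vanishes if $\omega$ is not real. If the energy form is nonnegative, the mode then lies in its kernel, and Eq.~(\ref{bdg}) forces $a_\pm=0$.

Let $\lambda$ be the lowest periodic eigenvalue of $L_+$, with eigenfunction $w>0$. In the manner of Refs.~\cite{Bronski2001,Bronski2005}, both kinds of stability reduce to the sign of $\lambda$. For periodic $f$,
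\begin{equation}
\av{(wf)^*L_+(q)\,wf}=\tfrac12\av{w^2|(\nabla+iq)f|^2}+\lambda\av{w^2|f|^2}. \label{gsr}
\end{equation}
The same identity holds for $L_-$ with $(w,\lambda)$ replaced by $(\phi,0)$. Hence $L_-(q)\ge0$, and $\lambda\ge0$ gives Landau stability.

If $\lambda<0$, fix a small $q\neq0$. Then $L_-(q)>0$ and $L_+(q)$ has a negative eigenvalue. The lowest eigenvalue of $L_+(q)+\Gamma^2L_-(q)^{-1}$ is continuous in $\Gamma$ and negative at $\Gamma=0$. It is positive for large $\Gamma$, because $L_-(q)+\Gamma^2L_-(q)^{-1}\ge2\Gamma$. Its zero gives a mode with $\omega=i\Gamma$, so the state has both instabilities.

We therefore call a state \emph{stable} if $\lambda\ge0$, \emph{strictly stable} if $\lambda>0$, and \emph{marginal} if $\lambda=0$.

\section{Stable Bloch states and the critical density}
\label{States}

If $\G\ge0$ everywhere, the energy is strictly convex in $\phi^2$. There is then one state at each density, and it is strictly stable because $L_+=L_-+2\G\phi^2$. From now on we assume that $\G$ is negative somewhere.

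Let $\varphi_0>0$ be the periodic ground state of $-\frac12\nabla^2-Vh$, with energy $\mu_0$ and $\av{\varphi_0^2}=1$. Put $G_0=\av{\G\varphi_0^4}$. The following is the periodic version of results in Refs.~\cite{Ouyang1991,Alama1993,Berestycki1995,Gomez2001}. We include a proof for completeness.

\medskip\noindent\textbf{The stable branch.} \emph{Stable states exist if and only if $G_0>0$. They form one continuous branch $\mu_0<\mu\le\mu_c$, along which $\phi$ increases pointwise from zero. The end point is marginal and all other points are strictly stable. If $n_c$ is the density at the end point, there is exactly one stable state for each $n\le n_c$ and none for $n>n_c$.}
\medskip

\emph{Compactness.} Since $L_+\phi=2\G\phi^3\not\equiv0$, a stable state has $2G=\av{\phi L_+\phi}>0$. Equation~(\ref{stat}) then gives
\begin{equation}
\tfrac12\av{|\nabla\phi|^2}-V\av{h\phi^2}<\mu n, \label{H1}
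\end{equation}
so $\mu>\mu_0$. Testing $L_-\ge0$ with a fixed function supported where $\G<0$ bounds $\mu$ from above. Thus $\phi/\sqrt n$ is bounded in $H^1$.

Suppose that $n\to\infty$ along a sequence of stable states. A subsequence of $\phi/\sqrt n$ converges in $L^4$ to some $z$ with $\av{z^2}=1$. Dividing Eq.~(\ref{stat}) by $n^{3/2}$ gives $\G z^3=0$, which is impossible because $\G\ne0$ almost everywhere. So stable states are bounded in $H^1$, and elliptic regularity makes them precompact in $C^2$. These bounds are locally uniform in $(g_1,g_2,V)$. A limit of stable states is stable or zero. In the second case $\mu\to\mu_0$, because $\mu$ is the lowest eigenvalue of $-\frac12\nabla^2-Vh+\G\phi^2$.

\emph{Marginal states.} If $\lambda=0$, then $f=w/\phi$ satisfies $\nabla\cdot(\phi^2\nabla f)=4\G\phi^4f$ and is not constant. Multiplying by $f^2$ gives
\begin{equation}
J\equiv\av{\G\phi w^3}=-\tfrac12\av{\phi^2f|\nabla f|^2}<0 .
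\end{equation}
Since $\av{\phi w}\neq0$, the nearby solutions form one smooth curve $\phi+\tau w+O(\tau^2)$~\cite{Crandall}. Projection onto $w$ yields
\begin{equation}
\mu(\tau)=\mu(0)+\frac{3J}{\av{\phi w}}\tau^2+O(\tau^3),\qquad
\lambda(\tau)=\frac{6J}{\av{w^2}}\tau+O(\tau^2). \label{fold}
\end{equation}
So $\mu$ has a strict local maximum. The side $\tau<0$ is strictly stable and the side $\tau>0$ is unstable.

\emph{Continuation.} A strictly stable state continues smoothly in $\mu$, with $\partial_\mu\phi=L_+^{-1}\phi>0$. By Eq.~(\ref{fold}), lowering $\mu$ cannot lead to a marginal state. Every stable state therefore connects to $(\phi,\mu)=(0,\mu_0)$. Near that point the positive solutions form a single curve bifurcating from a simple eigenvalue~\cite{Crandall}, with $\phi=\tau\varphi_0+O(\tau^3)$ and $\lambda=2G_0\tau^2+O(\tau^4)$. Hence there is at most one stable branch, and there is one if $G_0>0$. By compactness it ends at a marginal state.

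Conversely, for a stable state put $z=\varphi_0/\phi$. Multiplying $-\frac12\nabla\cdot(\phi^2\nabla z)=(\mu_0-\mu+\G\phi^2)\phi^2z$ by $z^3$ gives
\[
G_0=(\mu-\mu_0)\av{\phi^2z^4}+\tfrac32\av{\phi^2z^2|\nabla z|^2}>0 .
\]
This completes the proof.

The stable state is thus the continuation of the bottom of the lowest linear band. It need not be the absolute energy minimum, since a large system can lower its energy by collecting atoms where $\G<0$. Stability is lost where $d\mu/dn=0$, as hydrodynamics suggests~\cite{Machholm2003}. At that point $G$ is still positive, so there is always a range of unstable states with a repulsive averaged interaction.

To find the sign of $G_0$, we multiply the linear equation by $\varphi_0^3$:
\begin{equation}
V\av{h\varphi_0^4}=\tfrac32\av{\varphi_0^2|\nabla\varphi_0|^2}-\mu_0\av{\varphi_0^4}. \label{G0}
\end{equation}
A constant trial function shows that $\mu_0<0$ for $V\ne0$. So $\av{h\varphi_0^4}$ has the sign of $V$. For $g_1\le0$, neither a pure nonlinear lattice nor an in-phase linear lattice supports a stable state, at any amplitude.

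\section{Instabilities of nonlinear Bloch states}
\label{Instability}

We now take $V>0$ and introduce
\begin{equation}
\gamma=g_1/g_2,\qquad p=\gamma+h,\qquad W=Vp,\qquad u=\sqrt{g_2/V}\,\phi,\qquad \nu=\mu-\gamma V .
\end{equation}
Equation~(\ref{stat}) and the operators become
\begin{gather}
-\tfrac12\nabla^2u+W(u^2-1)u=\nu u, \label{u}\\
L_-=-\tfrac12\nabla^2+W(u^2-1)-\nu,\qquad L_+=-\tfrac12\nabla^2+W(3u^2-1)-\nu .
\end{gather}
The branch starts at $\nu_0=\mu_0-\gamma V$. By Eq.~(\ref{G0}), $\nu_0<0$ implies $G_0>0$. So the branch exists for all $V>0$ if $\gamma\ge0$. It also exists for large $V$ if $p>0$ somewhere, as a trial function supported there shows.

Let $(u_c,\nu_c)$ be the marginal state and put $M(\gamma,V)=\av{u_c^2}=n_cg_2/V$. A stable state of density $n$ exists exactly when
\begin{equation}
ng_2\le V M(\gamma,V), \label{crit}
\end{equation}
and it is strictly stable when the inequality is strict. We prove three results on $M$.

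\medskip\noindent\textbf{Result 1 (all amplitudes).} \emph{For the sinusoidal lattice with $0\le\gamma<1$, one has $M>1/2$ for every $V>0$.}

\medskip\noindent\textbf{Result 2 (weak lattices).} \emph{For any shape let $\beta=\av{h(-\frac12\nabla^2)^{-1}h}>0$, and fix $\kappa>-4\beta$. As $V\to0$,}
\begin{equation}
M(\kappa V,V)=\frac23+\frac{\kappa}{6\beta}+O(V). \label{weak}
\end{equation}
\emph{For the sinusoidal lattice, $\beta=1$ and $M(0,V)=\frac23+\frac13V^2+O(V^4)$.}

\medskip\noindent\textbf{Result 3 (strong lattices).} \emph{Suppose that $p$ changes sign and that $\nabla p\neq0$ wherever $p=0$. Let $\theta$ be the fraction of the cell where $p>0$. For large $V$,}
\begin{equation}
\theta-CV^{-1/3}\le M\le\theta+CV^{-1/3}\ln V, \label{strong}
\end{equation}
\emph{with constants that are locally uniform in $\gamma$.}
\medskip

Result 1, together with the case $\G\ge0$, shows that Eq.~(\ref{main}) gives strict stability for all $g_1\ge0$ and $g_2>0$. Result 3 shows that the factor is optimal. Indeed, fix $g_1$, $n$, and a ratio $V/(ng_2)\in(0,2)$, and let $g_2\to\infty$. Then $\gamma\to0$ and $M\to1/2$, so Eq.~(\ref{crit}) eventually fails and every state is unstable.

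We shall use one more identity, of a type familiar from population genetics~\cite{Brown1990}. Equation~(\ref{u}) implies
\[
L_+(u-u^3)=3u|\nabla u|^2-2\nu u^3 .
\]
Averaging against $w$ at the marginal state gives
\begin{equation}
\nu_c=\frac{3\av{wu_c|\nabla u_c|^2}}{2\av{wu_c^3}}\ge0, \label{nuc}
\end{equation}
with equality only if $u_c\equiv1$.

\subsection{Weak out-of-phase lattices}
\label{Weak}

Put $\gamma=\kappa V$, $c=\av{u}$, $s=c^2$, and $P(c)=c^3-c$. Let $c$ range over a compact subset of $(0,\infty)$. For small $V$, the implicit function theorem gives a solution $(u,\nu)$ near $(c,0)$ that is analytic in $(c,V)$. The first order of Eq.~(\ref{u}) and the average of its second order give
\begin{equation}
u=c-VP(c)\,(-\tfrac12\nabla^2)^{-1}h+O(V^2),\qquad
\nu=V^2(1-s)\,[\beta(3s-1)-\kappa]+O(V^3). \label{exp}
\end{equation}
Differentiating Eq.~(\ref{u}) gives $L_+\partial_cu=(\partial_c\nu)u$, and $\partial_cu=1+O(V)$ is positive. Averaging against $w$ shows that $\lambda$ has the sign of $\partial_c\nu$. The marginal state is therefore at the nondegenerate maximum of $\nu/V^2$, which proves Eq.~(\ref{weak}). We note for later use that at $\gamma=0$ the stable state with $\nu=0$ has $u^2\to1/3$, while $u_c^2\to2/3$.

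For $h=\cos x$ and $\gamma=0$, write $u=c+\sum_jV^ju_j$ with $\av{u_j}=0$. The first three orders give
\[
u_1=-2P\cos x,\qquad u_2=\tfrac12PP'\cos2x,\qquad
\av{u_3\cos x}=\frac{2P^2P'}{c}-\frac{PP'^2}{4}-\frac{3P^2P''}{2}.
\]
The shift $x\to x+\pi$ shows that $\nu$ and $\av{u^2}$ are even in $V$. The coefficient of $V^4$ in $c\nu$ is $\av{(P'u_3+P''u_1u_2+u_1^3)\cos x}$. With $X=s-1$ and $Y=3s-1$, this gives
\begin{equation}
\nu=-V^2XY+V^4\left[2X^2Y^2-\tfrac14XY^3-\tfrac{21}{2}sX^2Y-3sX^3\right]+O(V^6).
\end{equation}
The $s$ derivative of the bracket at $s=2/3$ is $10/9$, so the maximum lies at $s=\frac23+\frac5{27}V^2+O(V^4)$. Substitution into $\av{u^2}=s+2V^2sX^2+O(V^4)$ completes the proof of Result 2.

The averaged interaction has the sign of $\av{Wu^4}=V^2s^2[\kappa+4\beta(1-s)]+O(V^3)$. In the original parameters, the two conditions at leading order are
\begin{align}
\text{stability:}&\quad g_1+4\beta g_2V-6\beta ng_2^2\ge0, \label{lead}\\
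G>0:&\quad g_1+4\beta g_2V-4\beta ng_2^2>0 .
\end{align}
For $g_1=0$ and any fixed ratio $1<V/(ng_2)<3/2$, the nearly uniform state in a weak lattice is therefore unstable although $G>0$. This holds for every shape and dimension.

As a leading-order comparison, take $g_1=0.05$, $V=0.1$, and $n=1$ in the sinusoidal lattice. Equation~(\ref{lead}) puts the boundary at $g_2\approx0.13$, while $G$ changes sign at $g_2\approx0.17$. The time evolutions in Ref.~\cite{Hong2023} are stable at $g_2=0.10$ and unstable at $g_2=0.15$.

\subsection{Sinusoidal out-of-phase lattices of any amplitude}

Let $h=\cos x$ and $0\le\gamma<1$. Stable states are even by uniqueness, so we work on $[0,\pi]$ with $u'(0)=u'(\pi)=0$. Put $b=\arccos\gamma\le\pi/2$. The interaction changes sign at $x_0=\pi-b$. The central step is the following.

\medskip\noindent\textbf{Reflection lemma.} \emph{A stable state with $\nu\ge0$ and $u(x_0)^2=1/2$ is strictly stable and has $\av{u^2}\ge1/2$.}
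\medskip

We measure the distance $y$ from $x_0$. On the repulsive side put $R(y)=u(x_0-y)$ for $0\le y\le x_0$. On the attractive side put $A(y)=u(x_0+y)$ for $0\le y\le b$. Then
\begin{align}
-\tfrac12R''&=[\nu+W_r(1-R^2)]R, & W_r&=V[\cos b-\cos(b+y)], \label{R}\\
-\tfrac12A''&=[\nu-W_a(1-A^2)]A, & W_a&=V[\cos(b-y)-\cos b], \label{A}
\end{align}
with $R(0)=A(0)$, $R'(0)=-A'(0)$, and $R'(x_0)=A'(b)=0$. Both weights are nonnegative and increasing, and
\begin{equation}
\Delta\equiv W_r-W_a=2V\gamma(1-\cos y)\ge0 .
\end{equation}

\emph{Step 1: $A$ is decreasing.} On the part $\nu<0$ of the branch we have $u<1$. The reason is that the branch starts at zero, and a maximum with $u=1$ would have $u''=-2\nu>0$. Since $\nu_0<0\le\nu_c$, the branch contains a state with $\nu=0$. We call it $v$, and it satisfies $v\le1$.

Consider any stable state with $\nu\ge0$, $u(x_0)^2\le1/2$, and $A\le1$. Equation~(\ref{R}) gives $R''<0$ where $y>0$ and $R<1$. If $R'(0)\le0$, then $R'$ would be negative up to and including $y=x_0$, which is impossible. So $A'(0)<0$. Differentiating Eq.~(\ref{A}) gives
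\[
L_+(-A')=W_a'A(1-A^2)\ge0 .
\]
Since $L_+w\ge0$, the maximum principle applies to $-A'/w$. It gives $A'<0$ on $[0,b)$, and hence $A\le1/\sqrt2$.

Now follow the branch from $v$ up to the state in the lemma. All these states have $\nu\ge0$ and $u(x_0)^2\le1/2$. The continuous quantity $\max A$ starts at a value at most $1$ and cannot lie in $(1/\sqrt2,1]$. It therefore stays at most $1/\sqrt2$, and the state in the lemma has $A'<0$ on $[0,b)$.

\emph{Step 2: a reflected comparison function.} Extend $A$ by the constant $A(b)$ to $[b,x_0]$, and define
\begin{equation}
\chi=\sqrt{1-A^2}.
\end{equation}
This function is $C^1$, piecewise smooth, and nondecreasing. Because $A(0)^2=1/2$, it satisfies $\chi(0)=R(0)$ and $\chi'(0)=R'(0)$. Its defect in Eq.~(\ref{R}) is
\[
D=-\tfrac12\chi''-[\nu+W_r(1-\chi^2)]\chi .
\]
For $y>b$ we have $D<0$. For $y<b$, Eq.~(\ref{A}) gives
\begin{equation}
-\tfrac12\chi''=W_aA^2\chi-\frac{\nu A^2}{\chi}+\frac{A'^2}{2\chi^3}. \label{chi}
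\end{equation}
Therefore $D=F/(2\chi^3)$, where
\begin{align}
F&=A'^2-2\nu\chi^2-2\Delta A^2\chi^4, \label{F}\\
F'&=4AA'\chi^2\,[W_a-\Delta(1-3A^2)]-2\Delta'A^2\chi^4 .
\end{align}
We claim that $F'<0$ at every zero of $F$ in $(0,b)$. For $\gamma=0$ this is immediate, because $\Delta=0$.

For $\gamma>0$ put $\alpha=-A'/A\ge0$. Using $\Delta'/\Delta=\cot(y/2)$, we can write
\[
F=A^2(\alpha^2-\Sigma^2),\qquad F'=2\Delta A^2\chi^4\,[2\alpha B-\cot(y/2)],
\]
where
\[
\Sigma=\left(\frac{2\nu\chi^2}{A^2}+2\Delta\chi^4\right)^{1/2},\qquad
B=3-\frac{2+W_a/\Delta}{\chi^2}.
\]
The function $\Sigma$ is positive and increasing for $y>0$. The function $B$ is also increasing, because $W_a/\Delta=\frac12[\tan b\cot(y/2)-1]$ is positive and decreasing.

Suppose that $F(y_*)=0$ and $F'(y_*)\ge0$. Then $2\Sigma B\ge\cot(y/2)>0$ at $y_*$, and by monotonicity this persists on $[y_*,b]$. On that interval,
\[
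F'\ge4\Delta A^2\chi^4B\,(\alpha-\Sigma)=\frac{4\Delta\chi^4B}{\alpha+\Sigma}\,F .
\]
Gronwall's inequality gives $F(b)\ge0$. But Eq.~(\ref{F}) and $A'(b)=0$ give $F(b)<0$. This contradiction proves the claim.

It follows that there is a point $y_1\in[0,b]$ with $D\ge0$ for $y<y_1$ and $D\le0$ for $y>y_1$.

\emph{Step 3: the density.} The ratio $r=R/\chi$ satisfies
\begin{equation}
(\chi^2r')'=Z(r-1)+2RD,\qquad Z=2W_rR\chi^3(r+1)\ge0, \label{r}
\end{equation}
with $r(0)=1$ and $r'(0)=r'(x_0)=0$. On $[0,y_1]$, two integrations give a Volterra equation for $r-1$ with a nonnegative kernel and source. Hence $r\ge1$ there. On $[y_1,x_0]$, multiply Eq.~(\ref{r}) by $\xi=\min(r-1,0)$ and integrate. The boundary terms vanish, and
\[
-\int\chi^2\xi'^2\,dy=\int(Z\xi^2+2RD\xi)\,dy\ge0 .
\]
So $\xi$ is constant, and $\xi(y_1)=0$. We have obtained the pointwise bound
\begin{equation}
R\ge\chi,\qquad\text{that is,}\qquad R(y)^2+A(y)^2\ge1 . \label{refl}
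\end{equation}
In particular $R^2\ge1/2$. Hence $\int_0^\pi u^2dx\ge b+(x_0-b)/2=\pi/2$, which is the density bound in the lemma. We also learn that $F(0)\ge0$, since otherwise Eq.~(\ref{r}) would give $r''(0)<0$.

\emph{Step 4: strict stability.} We exchange the two sides and define
\begin{equation}
\Phi(x_0-y)=A(y),\qquad \Phi(x_0+y)=\chi(y).
\end{equation}
This function is positive and piecewise smooth, and its derivative vanishes at $0$ and $\pi$. It is $C^1$ at $x_0$ because $\chi(0)=A(0)$ and $\chi'(0)=-A'(0)$.

On the repulsive side,
\[
L_+\Phi=\begin{cases}
A\,[W_r(3R^2-1)-W_a\chi^2], & y<b,\\
A\,[W_r(3R^2-1)-\nu], & y>b.
\end{cases}
\]
Step 1 implies $A''(b)\ge0$, that is, $\nu\le W_a(b)\chi(b)^2$. In both lines the subtracted term is therefore at most $W_r\chi^2$. Equation~(\ref{refl}) now gives
\[
L_+\Phi\ge AW_r(2\chi^2-1)>0\qquad(y>0).
\]

On the attractive side, Eq.~(\ref{chi}) gives
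\[
2\chi^3L_+\Phi=Q+2W_a\chi^4(2\chi^2-1),\qquad Q=A'^2-2\nu\chi^2 .
\]
Here $Q(0)=F(0)\ge0$ and $Q'=-W_a(\chi^4)'$. Since $W_a$ and $\chi$ increase, $Q\ge-W_a(\chi^4-\frac14)$. Therefore
\[
2\chi^3L_+\Phi\ge W_a\left(\chi^2-\tfrac12\right)^2(4\chi^2+1)>0\qquad(y>0).
\]
Extending $\Phi$ evenly, we find $\lambda\av{w\Phi}=\av{wL_+\Phi}>0$. This proves the lemma.

\emph{Proof of Result 1.} The states $u_c$ and $v$ depend continuously on $(\gamma,V)$ in the connected set $0\le\gamma<1$, $V>0$. This follows from the compactness and uniqueness in Sec.~\ref{States}. The limit zero is excluded because $\nu\ge0>\nu_0$.

By the lemma and Eq.~(\ref{nuc}), $u_c(x_0)^2$ never equals $1/2$. It tends to $2/3$ for $\gamma=0$ and $V\to0$, so it always exceeds $1/2$. Each branch therefore contains a state $\hat u<u_c$ with $\hat u(x_0)^2=1/2$. If this state has $\nu\ge0$, the lemma gives $M>\av{\hat u^2}\ge1/2$.

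In the remaining case $\hat u$ has $\nu<0$, so $v(x_0)^2>1/2$. This cannot happen at $\gamma=0$. There, $v(x_0)^2=1/2$ would give $F=A'^2>0$ on $[0,b)$, and integrating Eq.~(\ref{r}) would contradict $r'(x_0)=0$. Since $v^2\to1/3$ as $V\to0$, we have $v(x_0)^2<1/2$ at $\gamma=0$ for all $V$.

At the same $V$ there is thus a value $\gamma'\in(0,\gamma)$ for which $v^2=1/2$ at $x_0(\gamma')$. The lemma gives $\av{v^2}\ge1/2$ at $\gamma'$. Wherever $\av{v^2}<1$, the state $v$ is strictly stable by Eq.~(\ref{nuc}), and
\[
\partial_\gamma v=VL_+^{-1}[v(1-v^2)]>0 .
\]
So $\av{v^2}$ increases strictly with $\gamma$ wherever it is below $1$. Hence $M\ge\av{v^2}>1/2$ at the original $\gamma$. This completes the proof.

\subsection{Strong out-of-phase lattices}

We return to a general shape and prove Result 3. Put $u=u_c$, $\nu=\nu_c\ge0$, and $\ell=V^{-1/3}$. Constants $C$ do not depend on $V$. Since $\nabla p\ne0$ on the zero set, the distribution of the values of $p$ has a density bounded above and below near zero. Let $N(t_1,t_2)$ be the contribution of the region $t_1\ell\le p\le t_2\ell$ to $\av{u^2}$. The inequality $L_-\ge0$ reads
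\begin{equation}
\nu\av{\zeta^2}+V\av{p(1-u^2)\zeta^2}\le\tfrac12\av{|\nabla\zeta|^2} \label{test}
\end{equation}
for every real periodic $\zeta$.

\emph{Lower bound.} Take $\zeta=p^{-1/2}\eta(p/\ell)$, where $\eta(t)$ rises smoothly from $0$ at $t\le1$ to $1$ at $t\ge2$. On its support $|\nabla\zeta|^2\le Cp^{-3}$, so $\av{|\nabla\zeta|^2}\le C\ell^{-2}$. Equation~(\ref{test}) gives $\av{(1-u^2)\eta^2}\le C\ell$. Thus $M\ge\av{\eta^2}-C\ell\ge\theta-C\ell$.

\emph{The attractive side.} Take for $\zeta$ a fixed smooth function of $p/\ell$ with compact support in $(-\infty,0)$. Equation~(\ref{test}) gives $\nu\av{\zeta^2}+V\av{|p|u^2\zeta^2}\le C/\ell$. Hence, for any fixed $0<\delta<1/2$ and $K>1$,
\begin{equation}
\nu\le C\ell^{-2},\qquad N(-K,-\delta)\le C_{\delta,K}\,\ell . \label{att}
\end{equation}

\emph{The repulsive side.} We use a barrier of Keller-Osserman type~\cite{Keller}. In the region $t\equiv p-\delta\ell/2>0$, put $\bar u=1+\Lambda\ell/t$. Then
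\[
|\nabla^2\bar u|\le \frac{C\Lambda\ell}{t^3},\qquad
W(\bar u^2-1)\bar u\ge\ell^{-3}\Big(t+\frac{\delta\ell}{2}\Big)\frac{\Lambda\ell}{t}\,\bar u^2
\ge\frac{\Lambda}{\ell^2}\,\bar u+\frac{\delta\Lambda^3\ell}{2t^3}.
\]
For a large constant $\Lambda=\Lambda(\delta)$, it follows that $-\frac12\nabla^2\bar u+W(\bar u^2-1)\bar u\ge\nu\bar u$. The ratio $u/\bar u$ vanishes on the boundary of the region. At its maximum, $\nabla^2u/u\le\nabla^2\bar u/\bar u$, which implies $u\le\bar u$ at that point and hence everywhere. So $u\le1+2\Lambda\ell/p$ for $p\ge\delta\ell$, and
\begin{equation}
N(\delta,\infty)\le\theta+C_\delta\,\ell\ln(1/\ell),\qquad N(\delta,2)\le C_\delta\,\ell . \label{rep}
\end{equation}

\emph{The interface and the tail.} Here we use stability. Put $N_0=N(-\infty,2)$ and $\zeta=1-\eta(p/\ell)$. We have $\av{u\zeta L_-(u\zeta)}=\frac12\av{u^2|\nabla\zeta|^2}$ and $3L_--L_+=-\nabla^2-2(W+\nu)$. Since $L_+\ge0$,
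\[
\tfrac12\av{|\nabla(u\zeta)|^2}-\av{(W+\nu)u^2\zeta^2}\le\tfrac34\av{u^2|\nabla\zeta|^2}.
\]
With a subscript indicating the region of integration, this gives
\begin{equation}
\tfrac12\av{|\nabla u|^2}_{p\le\ell}+V\av{|p|u^2}_{p<0}\le C\ell^{-2}N_0, \label{cacc}
\end{equation}
where $C$ is independent of $\delta$ and $K$. The second term yields $N(-\infty,-K)\le CN_0/K$.

Near the zero set, use $p$ as a coordinate along its gradient lines. The Jacobian is bounded above and below, and on each line
\[
u(p)^2\le2u(p')^2+2|p-p'|\int_{-\delta\ell}^{2\delta\ell}(\partial_pu)^2dp
\]
for $|p|\le\delta\ell$ and $\delta\ell\le p'\le2\delta\ell$. Average over $p'$ and integrate over $p$ and over the lines. Equations~(\ref{rep}) and (\ref{cacc}) then give
\[
N(-\delta,\delta)\le CN(\delta,2\delta)+C\delta^2\ell^2\av{|\nabla u|^2}_{p\le\ell}\le C_\delta\ell+C\delta^2N_0 .
\]
Adding the four parts of $N_0$, we obtain $N_0\le C_{\delta,K}\ell+C(K^{-1}+\delta^2)N_0$. Choosing $K$ large and $\delta$ small gives $N_0\le C\ell$. With Eq.~(\ref{rep}), this proves the upper bound in Eq.~(\ref{strong}). All constants are locally uniform in $\gamma$.

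These estimates explain the factor $2$. At the threshold, a strong lattice fills the repulsive region to the density $V/g_2$ and leaves the attractive region almost empty. When half of the cell is repulsive, the mean density is $V/(2g_2)$.

Result 3 also covers an attractive constant interaction. For the sinusoidal lattice with a fixed ratio $|g_1/g_2|<1$, the strong-lattice boundary is
\begin{equation}
V\simeq\frac{\pi ng_2}{\arccos(-g_1/g_2)} .
\end{equation}
More generally, the lower bound with a fixed cutoff gives $\liminf_{V\to\infty}M\ge\theta$ without any condition on $\nabla p$. So every sufficiently deep out-of-phase lattice stabilizes a given density, provided that $\G>0$ somewhere. If $\G\le0$ everywhere, then $G_0<0$ and no depth does.

\subsection{Bloch states around the zone center and finite perturbations}

Strict stability, and hence Eq.~(\ref{main}), has two further consequences.

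First, the Bloch states with small quasimomentum $k$ and the same density are stable. Write them as $\varrho\,e^{i(k\cdot x+S)}$ with periodic $\varrho$ and $S$, and put $\mathbf v=k+\nabla S$. They solve
\[
-\tfrac12\nabla^2\varrho+(\tfrac12\mathbf v^2-Vh+\G\varrho^2-\mu)\varrho=0,\qquad
\nabla\cdot(\varrho^2\mathbf v)=0,
\]
with $\av{\varrho^2}=n$ and $\av{S}=0$. The linearization at $k=0$ is invertible because $L_+>0$ and $\av{\phi L_+^{-1}\phi}>0$. So these states exist and depend smoothly on $k$. For a relative perturbation $f+i\vartheta$ on the whole space, the quadratic energy is
\[
\int\varrho^2\left[\tfrac12|\nabla\vartheta+2f\mathbf v|^2+\tfrac12|\nabla f|^2+2(\G\varrho^2-\mathbf v^2)f^2\right]dx .
\]
In the variable $\varrho f$, the last two terms are the quadratic form of a Schr\"odinger operator whose potential tends uniformly to that of $L_+$ as $k\to0$. The energy is thus nonnegative for small $|k|$, at all $q$ simultaneously. Dynamical stability follows by the argument of Sec.~\ref{Model}.

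Second, in one dimension the state is stable under the full GP dynamics on a ring of any number of cells. Put $\psi=e^{-i\mu t}\phi\,\Psi$ and $f=|\Psi|^2-1$. By the splitting of Ref.~\cite{Lassoued1999}, the conserved excess of the grand-canonical energy is
\[
\mathcal E=\tfrac12\int(\phi^2|\Psi'|^2+\G\phi^4f^2)\,dx .
\]
While $|f|\le\epsilon$, we have $f'^2\le4(1+\epsilon)|\Psi'|^2$. Also $\int(\frac18\phi^2f'^2+\frac12\G\phi^4f^2)\,dx\ge\frac\lambda4\int\phi^2f^2dx$. For a sufficiently small fixed $\epsilon$, these inequalities give
\[
\mathcal E\ge\int\phi^2\left(\tfrac\epsilon2|\Psi'|^2+\tfrac\lambda8f^2\right)dx\ge c_0\max f^2 ,
\]
with $c_0>0$ independent of the number of cells. Suppose that initially $\max|f|<\epsilon$ and $\mathcal E<c_0\epsilon^2$. By continuity in time, the relative density deviation then stays at most $(\mathcal E/c_0)^{1/2}$ for all times.

\section{Conclusion}
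\label{Conclusion}

We have determined how deep an out-of-phase linear lattice must be to stabilize a BEC in a nonlinear lattice. For sinusoidal lattices with $g_1\ge0$, the condition $V\ge2ng_2$ gives dynamical and Landau stability at and around the zone center, at every amplitude. The factor $2$ is the smallest with this property. The condition involves only the ratio of the two amplitudes, so it remains satisfied while both lattices are ramped up together, as in the loading scheme of Ref.~\cite{Hong2023}.

For $g_1=0$, the ratio $V/(ng_2)$ on the sinusoidal stability boundary starts at $3/2$, initially decreases, and approaches $2$ from below for strong lattices. The averaged interaction suggests the value $1$. The weak-lattice value $3/2$ is independent of shape and dimension, and the strong-lattice value depends only on the repulsive fraction of the cell.

We have not found a closed form for the boundary at intermediate amplitudes, and the bound valid at all amplitudes is proved only for the sinusoidal lattice. States at the zone edge are not covered by this analysis.

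\begin{thebibliography}{99}
\bibitem{Wu2001} B. Wu and Q. Niu, Phys. Rev. A \textbf{64}, 061603(R) (2001).
\bibitem{Machholm2003} M. Machholm, C. J. Pethick, and H. Smith, Phys. Rev. A \textbf{67}, 053613 (2003).
\bibitem{Fallani2004} L. Fallani \emph{et al.}, Phys. Rev. Lett. \textbf{93}, 140406 (2004).
\bibitem{Kartashov2011} Y. V. Kartashov, B. A. Malomed, and L. Torner, Rev. Mod. Phys. \textbf{83}, 247 (2011).
\bibitem{Yamazaki2010} R. Yamazaki, S. Taie, S. Sugawa, and Y. Takahashi, Phys. Rev. Lett. \textbf{105}, 050405 (2010).
\bibitem{Zhang2013} S.-L. Zhang, Z.-W. Zhou, and B. Wu, Phys. Rev. A \textbf{87}, 013633 (2013), arXiv:1212.2387.
\bibitem{Dasgupta2016} R. Dasgupta, B. P. Venkatesh, and G. Watanabe, Phys. Rev. A \textbf{93}, 063618 (2016), arXiv:1603.07486.
\bibitem{Hong2023} J. Hong, C. Wang, and Y. Zhang, \emph{Instabilities of a Bose-Einstein condensate with mixed nonlinear and linear lattices}, arXiv:2304.07452.
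\bibitem{Bludov2006} Yu. V. Bludov and V. V. Konotop, Phys. Rev. A \textbf{74}, 043616 (2006), arXiv:cond-mat/0606815.
\bibitem{Sakaguchi2005} H. Sakaguchi and B. A. Malomed, Phys. Rev. E \textbf{72}, 046610 (2005).
\bibitem{Sakaguchi2010} H. Sakaguchi and B. A. Malomed, Phys. Rev. A \textbf{81}, 013624 (2010), arXiv:1001.0425.
\bibitem{Bronski2001} J. C. Bronski, L. D. Carr, B. Deconinck, J. N. Kutz, and K. Promislow, Phys. Rev. E \textbf{63}, 036612 (2001), arXiv:cond-mat/0010099.
\bibitem{Bronski2005} J. C. Bronski and Z. Rapti, Dyn. Partial Differ. Equ. \textbf{2}, 335 (2005), arXiv:nlin/0504052.
\bibitem{Porter2007} M. A. Porter, P. G. Kevrekidis, B. A. Malomed, and D. J. Frantzeskakis, Physica D \textbf{229}, 104 (2007), arXiv:nlin/0607009.
\bibitem{Ouyang1991} T. Ouyang, Indiana Univ. Math. J. \textbf{40}, 1083 (1991).
\bibitem{Alama1993} S. Alama and G. Tarantello, Calc. Var. Partial Differ. Equ. \textbf{1}, 439 (1993).
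\bibitem{Berestycki1995} H. Berestycki, I. Capuzzo-Dolcetta, and L. Nirenberg, NoDEA Nonlinear Differ. Equ. Appl. \textbf{2}, 553 (1995).
\bibitem{Gomez2001} R. G\'omez-Re\~nasco and J. L\'opez-G\'omez, Differ. Integral Equ. \textbf{14}, 751 (2001).
\bibitem{Crandall} M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. \textbf{8}, 321 (1971); Arch. Ration. Mech. Anal. \textbf{52}, 161 (1973).
\bibitem{Brown1990} K. J. Brown and P. Hess, Differ. Integral Equ. \textbf{3}, 201 (1990).
\bibitem{Keller} J. B. Keller, Commun. Pure Appl. Math. \textbf{10}, 503 (1957); R. Osserman, Pacific J. Math. \textbf{7}, 1641 (1957).
\bibitem{Lassoued1999} L. Lassoued and P. Mironescu, J. Anal. Math. \textbf{77}, 1 (1999).
\end{thebibliography}

\end{document}
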